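\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\C}{\mathrm{C}}
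\newcommand{\Linf}{L^\infty}
\newcommand{\Ltwo}{L^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cleq}{\preccurlyeq}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\re}{Re}

\title[Small quantum subgroups and idempotent states]{Small quantum subgroups, idempotent states and the Gleason--Yamabe theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Yamabe's theorem on small subgroups for an arbitrary locally compact quantum group $\GG$: the idempotent states lying in a sufficiently small neighbourhood of the counit are all dominated by a single idempotent state, which is again close to the counit. We deduce that the counit has a base of compact open neighbourhoods, each consisting of the idempotent states dominated by a fixed one. Consequently $\C_0(\GG)$ is an inductive limit of quantum homogeneous spaces without small subgroups. We also characterize the quantum groups without small idempotent states in terms of coideals, obtain the corresponding results for compact quantum subgroups, and show that $\GG$ is a directed union of compactly generated open quantum subgroups. No regularity, amenability or countability assumption is made.
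\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The structure theory of locally compact groups rests on the solution of Hilbert's fifth problem by Gleason, Montgomery--Zippin and Yamabe \cite{Gle,MZ,Yam}; see \cite{Tao} for a modern account. The Gleason--Yamabe theorem has two halves. The first says that small subgroups can be divided out: every neighbourhood of the unit contains a compact subgroup $K$ which absorbs all sufficiently small subgroups, and $K$ can be chosen so that the quotient has no small subgroups. The second says that a group without small subgroups is a Lie group. The first half is the one that applies to all locally compact groups. Its core is the fact that the group \emph{generated} by all sufficiently small subgroups is still small, although its elements are products of unbounded length.

For locally compact quantum groups \cite{KV,KVvN} the role of compact subgroups is played by idempotent states. On a group these are the Haar measures of compact subgroups \cite{KI}, but on a quantum group there may be others \cite{Pal}. Their general theory is due to Salmi and Skalski \cite{SaS}. Kasprzak and Khosravi \cite{KK} identified them with the integrable coideals preserved by the scaling group, and singled out those coming from compact quantum subgroups and from open quantum subgroups of the dual. Faal and Kasprzak \cite{FK} described them by group-like projections. Kasprzak and So{\l}tan \cite{KS} studied their order structure and showed that two idempotent states have a common upper bound precisely when the intersection of their coideals is integrable. This condition can fail, since two compact subgroups may generate a non-compact one. To our knowledge no general result guarantees it for small idempotent states, even for two of them.

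In this paper we prove the first half of the Gleason--Yamabe theorem for every locally compact quantum group $\GG$. We show that \emph{all} idempotent states in a small enough neighbourhood of the counit $\varepsilon$ have a common supremum, and that this supremum tends to $\varepsilon$ as the neighbourhood shrinks (Theorem \ref{trap}). We then show that arbitrarily close to $\varepsilon$ there is an idempotent state $\omega$ such that the idempotent states dominated by $\omega$ form a compact open set (Theorem \ref{yamabe}). The homogeneous space defined by such an $\omega$ has no small subgroups, and these spaces approximate $\GG$. For groups, for their duals and for compact quantum groups, the absence of small idempotent states means respectively that $\GG$ is a Lie group, the dual of a compactly generated group, or a compact matrix quantum group.

The classical proofs use points, escape norms, compact supports and conjugation, and none of these is available here. From Gleason's argument we keep the idea that convolution improves invariance under small subgroups. We apply it to the convolution semigroup generated by finitely many small idempotent states. A compactness argument shows that this semigroup can dissipate energy only at infinity. By the Leibniz rule for conditional expectations it therefore conserves fourth moments, up to an error which is \emph{quadratic} in its distance from the counit. The Schwarz inequality then bounds this distance by a multiple of its own square plus a small error, so it stays small for all times. The compactness that we need holds even when $\GG$ is not regular in the sense of \cite{BS,BSV}, because idempotent states commute with the modular operator.

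Two limits of the results should be stated. We do not construct a differential structure on quantum groups without small idempotent states, and we do not reprove the classical second half. Also, for a group the subgroup $K$ is automatically normal in an open subgroup (Example \ref{classical}), whereas for a general $\GG$ our quotients are homogeneous spaces and we do not prove such a normality statement.

Section \ref{prel} fixes the notation and collects the facts that we use. Section \ref{comp} contains the compactness and localization results. In Section \ref{small} we prove that small idempotent states have a small supremum. In Section \ref{stable} we construct the quotients without small subgroups. In Section \ref{subgr} we apply the results to compact and to open quantum subgroups.

\section{Preliminaries}\label{prel}

We follow the conventions of \cite{KK}. Scalar products are linear in the second variable, $\omega_{\xi,\zeta}=\langle\xi,\cdot\,\zeta\rangle$, and $\otimes$ denotes the minimal tensor product of $\C^*$-algebras.

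Let $\GG$ be a locally compact quantum group with right Haar weight $\psi$ and GNS map $\eta\colon D(\eta)\to\Ltwo(\GG)$. The closure of $\eta(x)\mapsto\eta(x^*)$ is denoted by $S_\psi=J\nabla^{1/2}$, and $(\sigma_t)_{t\in\RR}$ is the modular group of $\psi$. The multiplicative unitary $\ww\in\Linf(\hh\GG)\vtens\Linf(\GG)$ is given by
\[
\ww(\eta(x)\otimes\eta(y))=(\eta\otimes\eta)(\Delta(x)(\I\otimes y)).
\]
We have $\Linf(\GG)'\cap\Linf(\hh\GG)=\CC\I$. We shall use biduality \cite{KV,KVvN} in the following form. There is a GNS map $\hh\eta\colon D(\hh\eta)\to\Ltwo(\GG)$ of a Haar weight on $\Linf(\hh\GG)$, with modular conjugation $\hh J$, such that for $\vartheta\in\Linf(\hh\GG)_*$ and $\xi\in\Ltwo(\GG)$
\begin{equation}\label{bidual}
\vartheta(y^*)=\langle\hh\eta(y),\xi\rangle\ \text{ for all }y\in D(\hh\eta)
\quad\Longrightarrow\quad
(\vartheta\otimes\id)\ww\in D(\eta)\ \text{ and }\ \eta\big((\vartheta\otimes\id)\ww\big)=\xi .
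\end{equation}

Let $\WW\in\mathrm{M}(\C_0(\hh\GG)\otimes\C_0^u(\GG))$ be the half-lifted version of $\ww$ \cite{univ}, and put $\Delta^{r,u}(x)=\WW(x\otimes\I)\WW^*$. The Podle\'s conditions for $\C_0^u(\GG)$ give
\begin{equation}\label{podles}
\Delta^{r,u}(a)(b\otimes\I),\ \Delta^{r,u}(a)(\I\otimes h)\in\C_0(\GG)\otimes\C_0^u(\GG),
\qquad a,b\in\C_0(\GG),\ h\in\C_0^u(\GG).
\end{equation}
The space $\C_0^u(\GG)^*$ is a Banach algebra under convolution $*$, and its unit is the counit $\varepsilon$. For $\mu\in\C_0^u(\GG)^*$ and $x\in\Linf(\GG)$ we write
\[
\lambda(\mu)=(\id\otimes\mu)\WW\in\Linf(\hh\GG),\qquad
\mu*x=(\id\otimes\mu)\Delta^{r,u}(x).
\]
The map $\lambda$ is an injective homomorphism with $\sigma$-weakly dense range. We have $\mu*(\nu*x)=(\mu*\nu)*x$ and $\mu*\C_0(\GG)\subset\C_0(\GG)$. If $\mu$ is a state, then $x\mapsto\mu*x$ is unital and completely positive. If $\nu\in\Linf(\GG)_*$ and $x\in D(\eta)$, then $\lambda(\nu)\eta(x)=\eta(\nu*x)$. The elements $(\omega_{\xi,\zeta}\otimes\id)\WW$ span a dense subspace of $\C_0^u(\GG)$. Hence a bounded net $(\mu_i)$ converges weak$^*$ to $\mu$ if and only if $\lambda(\mu_i)\to\lambda(\mu)$ weakly.

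Let $\cT$ be the set of all $a\in\C_0(\GG)$ which are entire for $\sigma$ and satisfy $\sigma_z(a)\in D(\eta)\cap D(\eta)^*$ for all $z\in\CC$. It is a dense $*$-subalgebra of $\C_0(\GG)$, and $\eta(\cT)$ is dense in $\Ltwo(\GG)$. For $a,b\in\cT$ we have $\nabla^z\eta(a)=\eta(\sigma_{-iz}(a))$ and
\begin{equation}\label{kms}
\psi(ab)=\psi(b\,\sigma_{-i}(a)),\qquad \eta(ab)=J\sigma_{i/2}(b)^*J\eta(a).
\end{equation}
Moreover $xJ\eta(y)=JyJ\eta(x)$ for $x,y\in D(\eta)$, and likewise for $\hh\eta$. For positive $a\in\cT$ the vector $\nabla^{1/4}\eta(a)$ lies in the self-dual natural cone \cite[Chapter IX]{Tak}. Therefore
\begin{equation}\label{cone}
a,b\in\cT,\quad 0\leq a\leq b\quad\Longrightarrow\quad\|\nabla^{1/4}\eta(a)\|\leq\|\nabla^{1/4}\eta(b)\| .
\end{equation}

A state $\omega$ on $\C_0^u(\GG)$ is \emph{idempotent} if $\omega*\omega=\omega$. The set $\Idem(\GG)$ of idempotent states always carries the weak$^*$ topology, and neighbourhoods are taken in this set. The following facts are proved in \cite{SaS} and \cite[Sections 2 and 4]{KK}; see also \cite[Section 2]{KS}.
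\begin{itemize}
\item The map $E_\omega(x)=\omega*x$ is a normal $\psi$-preserving conditional expectation onto a von Neumann subalgebra $\sN_\omega$. The $\C^*$-algebra $E_\omega(\C_0(\GG))$ is non-degenerate.
\item The assignment $\omega\mapsto\sN_\omega$ is a bijection onto the set of von Neumann subalgebras $\sN$ which are preserved by the scaling group, are \emph{coideals} ($\Delta(\sN)\subset\Linf(\GG)\vtens\sN$) and are \emph{integrable} ($\psi|_{\sN}$ is semifinite).
\item The operator $P_\omega=\lambda(\omega)$ is a non-zero orthogonal projection, and $P_\omega\eta(x)=\eta(E_\omega(x))$ for $x\in D(\eta)$.
\item The conditions $\omega'*\omega=\omega$, $\sN_\omega\subset\sN_{\omega'}$ and $P_\omega\leq P_{\omega'}$ are equivalent. If they hold, we write $\omega'\cleq\omega$ and say that $\omega$ \emph{dominates} $\omega'$.
\end{itemize}
For a group, $\cleq$ is the inclusion of compact subgroups. By Takesaki's theorem \cite[Theorem IX.4.2]{Tak}, $E_\omega$ commutes with $\sigma$. Thus $P_\omega$ commutes with $\nabla^{it}$ and $J$, as well as with $\sN_\omega$. A net of projections converging weakly to a projection converges strongly, so
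\begin{equation}\label{topology}
\omega_i\to\omega\ \text{ in }\Idem(\GG)\quad\Longleftrightarrow\quad P_{\omega_i}\to P_\omega\ \text{ strongly}.
\end{equation}
Note also that a positive functional $\mu$ with $\|\mu\|\leq1$, for which $\lambda(\mu)$ is a non-zero projection, belongs to $\Idem(\GG)$. Indeed, $\mu*\mu=\mu\neq0$ forces $\|\mu\|\geq1$.

\begin{notation}\label{semigroup}
Given $\omega_1,\dots,\omega_n\in\Idem(\GG)$, we put $E_i=E_{\omega_i}$, $Q_i=\I-P_{\omega_i}$ and, for $t\geq0$,
\[
\mu_t=\exp\Big(t\sum_{i=1}^n(\omega_i-\varepsilon)\Big),\qquad
T_t=\lambda(\mu_t)=\exp\Big(-t\sum_{i=1}^nQ_i\Big),\qquad a_t=\mu_t*a .
\]
\end{notation}

Each $\mu_t$ is a state. The map $a\mapsto a_t$ is a norm convergent series in $E_1,\dots,E_n$. Hence it preserves $\cT$, commutes with the involution and with $\sigma_z$, and satisfies $\eta(a_t)=T_t\eta(a)$. The positive contractions $T_t$ commute with $\nabla^{it}$ and $J$, and decrease strongly to $\bigwedge_iP_{\omega_i}$. Differentiating $\|T_t\xi\|^2$ we get the energy estimate
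\begin{equation}\label{energy}
\sum_{i=1}^n\int_0^\infty\|Q_iT_t\xi\|^2\,dt\leq\tfrac12\|\xi\|^2,\qquad\xi\in\Ltwo(\GG).
\end{equation}

For two idempotent states the next lemma is proved in \cite[Section 3.2]{KS}.

\begin{lemma}\label{sup}
Let $(\omega_\alpha)$ be a family in $\Idem(\GG)$ such that $P=\bigwedge_\alpha P_{\omega_\alpha}\neq0$. Then it has a supremum $\omega\in\Idem(\GG)$, and $P_\omega=P$, $\sN_\omega=\bigcap_\alpha\sN_{\omega_\alpha}$.
\end{lemma}

\begin{proof}
The set $\{\lambda(\mu):\mu\geq0,\ \|\mu\|\leq1\}$ is weakly compact. It contains the operators $T_t$ assigned to any finite subfamily. Hence it contains the finite infima of the $P_{\omega_\alpha}$, and so it contains $P$. Thus $P=P_\omega$ for some $\omega\in\Idem(\GG)$, which is clearly the supremum, and $\sN_\omega\subset\bigcap_\alpha\sN_{\omega_\alpha}$.

If $x\in\bigcap_\alpha\sN_{\omega_\alpha}$, then $x$ commutes with $P$. For $y\in\sN_\omega\cap D(\eta)$ we get $\eta(xy)=P\eta(xy)=\eta(E_\omega(x)y)$. Such $y$ are $\sigma$-weakly dense in $\sN_\omega$, so $x=E_\omega(x)$.
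\end{proof}

\section{Compactness and localization results}\label{comp}

On a group, the product of a multiplication operator and a convolution operator is compact. For quantum groups this is the regularity condition, which may fail \cite{BSV}. A spectral cut-off of the modular operator repairs it. The computation below is the partial transposition familiar from the theory of manageable multiplicative unitaries \cite{Wor}. We put
\[
\cR=\big\{\hh Jy^*\hh Jf(\nabla): y\in D(\hh\eta),\ f\in\C_c(0,\infty)\big\}.
\]

\begin{lemma}\label{compact}
The operators in $\cR$ commute with $P_\omega$ for all $\omega\in\Idem(\GG)$, and their ranges span a dense subspace of $\Ltwo(\GG)$. For $\rho\in\cR$ and $a\in\C_0(\GG)$ the operator $JaJ\rho$ is compact.
\end{lemma}

\begin{proof}
The projection $P_\omega$ belongs to $\Linf(\hh\GG)$ and commutes with $\nabla^{it}$, and $D(\hh\eta)$ is $\sigma$-weakly dense in $\Linf(\hh\GG)$. This gives the first sentence.

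Write $c_{w,v}=(\omega_{w,v}\otimes\id)\ww$. For $\nu\in\Linf(\GG)_*$ we have $(\nu*x)^*=\overline\nu*x^*$, whence $\lambda(\nu)S_\psi\subset S_\psi\lambda(\overline\nu)$. So for $v\in D(S_\psi)$ and $w\in D(S_\psi^*)$
\[
\nu(c_{w,v})=\langle w,S_\psi\lambda(\overline\nu)S_\psi v\rangle
=\langle\lambda(\overline\nu)S_\psi v,S_\psi^*w\rangle=\nu\big(c_{S_\psi^*w,S_\psi v}^{\,*}\big),
\]
that is, $c_{w,v}=c_{S_\psi^*w,S_\psi v}^{\,*}$.

Fix $f\in\C_c(0,\infty)$ and $u\in\Ltwo(\GG)$, and consider the operator $K_{w,u}\colon v\mapsto c_{w,f(\nabla)v}\,u$. Let $(e_j)$ be an orthonormal basis and let $B$ be the bounded operator $J\nabla^{1/2}f(\nabla)J$. Then $S_\psi f(\nabla)e_j=BJe_j$. For $w\in D(S_\psi^*)$, the vectors $K_{w,u}e_j=c_{S_\psi^*w,BJe_j}^{\,*}u$ are therefore the components of $(B^*\otimes\I)\ww^*(S_\psi^*w\otimes u)$ with respect to the orthonormal basis $(Je_j)$ of the first leg. Hence
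\[
\sum_j\|K_{w,u}e_j\|^2\leq\|B\|^2\|S_\psi^*w\|^2\|u\|^2<\infty .
\]
Since $\|K_{w,u}\|\leq\|f\|_\infty\|w\|\|u\|$, the operator $K_{w,u}$ is compact for every $w\in\Ltwo(\GG)$.

Now let $w=\hh J\hh\eta(y)$ with $y\in D(\hh\eta)$. For $x\in D(\hh\eta)$ we have
\[
\omega_{w,v}(x^*)=\langle xw,v\rangle=\langle\hh\eta(x),\hh Jy^*\hh Jv\rangle ,
\]
so \eqref{bidual} gives $\eta(c_{w,v})=\hh Jy^*\hh Jv$. Taking $u=J\eta(a)$ with $a\in\C_0(\GG)\cap D(\eta)$, we find that $K_{w,u}=JaJ\,\hh Jy^*\hh Jf(\nabla)$. Such $a$ are dense in $\C_0(\GG)$.
\end{proof}

For a bounded set $\cK\subset\C_0(\GG)$ and $v\in\Ltwo(\GG)$ we put
\[
|v|_{\cK}=\sup_{k\in\cK}\|k^*v\|+\sup_{k\in\cK}\|Jk^*Jv\| .
\]
The next proposition says that, for small idempotent states, almost none of the energy in \eqref{energy} is spent in a given compact region. It is essential that the estimate does not depend on $n$.

\begin{proposition}\label{infinity}
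Let $\cK\subset\C_0(\GG)$ be relatively compact in norm, $\xi\in\Ltwo(\GG)$ and $\gamma>0$. There is a neighbourhood $\cV$ of $\varepsilon$ such that for all $n$ and all $\omega_1,\dots,\omega_n\in\cV$
\[
\sum_{i=1}^n\int_0^\infty|Q_iT_t\xi|_{\cK}^2\,dt\leq\gamma^2 .
\]
\end{proposition}

\begin{proof}
Since $J$ commutes with $Q_i$ and $T_t$, we have $\|k^*Q_iT_t\xi\|=\|Jk^*JQ_iT_tJ\xi\|$. So it suffices to show that, for each fixed $\xi$, the quantity
\[
p(\xi)=\Big(\sum_{i=1}^n\int_0^\infty\sup_{k\in\cK}\|Jk^*JQ_iT_t\xi\|^2\,dt\Big)^{1/2}
\]
is as small as we wish once the $\omega_i$ are close enough to $\varepsilon$. By \eqref{energy}, $p$ is a seminorm with $p(\xi)\leq\sup_{k\in\cK}\|k\|\,\|\xi\|$, whatever the $\omega_i$ are. By Lemma \ref{compact} we may therefore assume that $\xi=\rho\xi'$ with $\rho\in\cR$. Then $Q_iT_t\xi=\rho Q_i\cdot Q_iT_t\xi'$, and \eqref{energy} gives
\[
p(\xi)\leq\|\xi'\|\max_i\sup_{k\in\cK}\|Jk^*J\rho\,Q_i\| .
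\]
The operators $Jk^*J\rho$, $k\in\cK$, form a relatively compact set of compact operators. As $\omega\to\varepsilon$ the projections $\I-P_\omega$ tend strongly to $0$, so $\|Jk^*J\rho(\I-P_\omega)\|\to0$ uniformly in $k\in\cK$.
\end{proof}

We turn to the localization of translates. Given a unit vector $\zeta\in\Ltwo(\GG)$ and a state $\mu$ on $\C_0^u(\GG)$, we measure the distance from $\mu$ to $\varepsilon$ by
\[
\delta_\zeta(\mu)=1-\re\langle\zeta,\lambda(\mu)\zeta\rangle\in[0,2].
\]

\begin{lemma}\label{local}
Let $\zeta$ be a unit vector and $a,b\in\C_0(\GG)$. There is a relatively compact set $\cK\subset\C_0(\GG)$ such that for every state $\mu$ on $\C_0^u(\GG)$
\begin{itemize}
\item[(i)] $\mu*a=k+e$, where $k\in\cK$ and $\|e\|\leq2\delta_\zeta(\mu)\|a\|$;
\item[(ii)] $(\mu*a)(\mu*b)=k'+e'$, where $k'\in\cK$ and $\|e'\|\leq4\delta_\zeta(\mu)^2\|a\|\|b\|$.
\end{itemize}
\end{lemma}

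\begin{proof}
If $Z$ runs over a relatively compact subset of $\C_0(\GG)\otimes\C_0^u(\GG)$ and $\mu$ over all states, then the slices $(\id\otimes\mu)Z$ form a relatively compact set. This is seen by approximating with finite sums of simple tensors.

Let $h=(\omega_{\zeta,\zeta}\otimes\id)\WW\in\C_0^u(\GG)$. Then $\|h\|\leq1$ and $\mu(h)=\langle\zeta,\lambda(\mu)\zeta\rangle$. The positive functional $\mu'=\mu((\I-h)^*\cdot(\I-h))$ has norm at most $2-2\re\mu(h)=2\delta_\zeta(\mu)$. We have $\mu*a=k_a+e_a$, where $e_a=\mu'*a$ and
\[
k_a=(\id\otimes\mu)\Big((\I\otimes h^*)\Delta^{r,u}(a)+(\I\otimes(\I-h)^*)\Delta^{r,u}(a)(\I\otimes h)\Big).
\]
By \eqref{podles}, $k_a$ is the slice of a fixed element of $\C_0(\GG)\otimes\C_0^u(\GG)$. This proves (i). For (ii) we write
\[
(\mu*a)(\mu*b)=k_a(\mu*b)+(\mu*a)k_b-k_ak_b+e_ae_b .
\]
Here $k_a(\mu*b)=(\id\otimes\mu)\big((k_a\otimes\I)\Delta^{r,u}(b)\big)$ stays in a relatively compact set, by \eqref{podles} and the first paragraph. The same is true of the next two terms.
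\end{proof}

\section{The supremum of small idempotent states}\label{small}

In this section we keep Notation \ref{semigroup}. Given a unit vector $\zeta$, we write
\[
\theta(t)=\delta_\zeta(\mu_t)=1-\langle\zeta,T_t\zeta\rangle .
\]
The function $\theta$ is continuous and non-decreasing, and $\theta(0)=0$. Our main estimate shows that fourth moments are conserved up to the second order in $\theta$.

\begin{proposition}\label{moment}
Let $\zeta$ be a unit vector and $a,b,c,d\in\cT$. There is a constant $C>0$ with the following property. For every $\gamma>0$ there is a neighbourhood $\cV$ of $\varepsilon$ such that for all $n$, all $\omega_1,\dots,\omega_n\in\cV$ and all $t\geq0$
\[
\big|\psi(a_tb_tc_td_t)-\psi(abcd)\big|\leq C\gamma+C(\theta(t)+\gamma)^2 .
\]
\end{proposition}

\begin{proof}
Write $x^{(i)}=x-E_i(x)$, so that $\frac{d}{ds}x_s=-\sum_ix_s^{(i)}$ and $\eta(x_s^{(i)})=Q_iT_s\eta(x)$ for $x\in\cT$. Differentiating $\psi(a_sb_sc_sd_s)=\langle\eta(a_s^*),b_sc_s\eta(d_s)\rangle$ we get
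\[
-\sum_{i=1}^n\Big(\psi(a_s^{(i)}b_sc_sd_s)+\psi(a_sb_s^{(i)}c_sd_s)+\psi(a_sb_sc_s^{(i)}d_s)+\psi(a_sb_sc_sd_s^{(i)})\Big).
\]
By \eqref{kms}, each of the last three terms has the form of the first one for another quadruple in $\cT$. For instance, the second corresponds to $(b,c,d,\sigma_{-i}(a))$, where $i$ in the subscript of $\sigma$ is the imaginary unit. It is thus enough to prove the required bound, for an arbitrary quadruple, for
\[
\mathcal{I}(t)=\sum_{i=1}^n\int_0^t\big|\psi(a_s^{(i)}b_sc_sd_s)\big|\,ds .
\]

Put $c'=\sigma_{\sqrt{-1}/2}(c)^*$ and $d'=\sigma_{\sqrt{-1}/2}(d)^*$. Let $\cK$ be a relatively compact set which contains $0$ and the sets given by Lemma \ref{local} for the pairs $(b,c)$ and $(d',c')$. It does not depend on $\gamma$. Using Proposition \ref{infinity} and \eqref{topology}, we choose $\cV$ so that, whenever $\omega_1,\dots,\omega_n\in\cV$,
\begin{equation}\label{choice}
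\max_i\|Q_i\zeta\|\leq\gamma,\qquad
\sum_{i=1}^n\int_0^\infty|Q_iT_s\eta(a^*)|_{\cK}^2\,ds\leq\gamma^2 .
\end{equation}

Fix $i$ and $s\leq t$, and put $\nu=\omega_i*\mu_s$, so that $E_i(x_s)=\nu*x$. Then $\delta_\zeta(\mu_s)\leq\theta(t)$ and
\[
\delta_\zeta(\nu)=\theta(s)+\re\langle Q_i\zeta,T_s\zeta\rangle\leq\theta(t)+\gamma .
\]
We shall use the Leibniz rule
\[
b_sc_sd_s=b_sc_s\,d_s^{(i)}+b_s\,c_s^{(i)}E_i(d_s)+b_s^{(i)}E_i(c_s)E_i(d_s)+E_i(b_s)E_i(c_s)E_i(d_s).
\]
The last term belongs to $\sN_{\omega_i}$, so its image under $\eta$ is orthogonal to the vector $v=Q_iT_s\eta(a^*)$. Since $\psi(a_s^{(i)}b_sc_sd_s)=\langle v,\eta(b_sc_sd_s)\rangle$, formula \eqref{kms} gives
\begin{equation}\label{leibniz}
\psi(a_s^{(i)}b_sc_sd_s)=\sum_{x\in\{b,c,d\}}\langle v,X_x\,Q_iT_s\eta(x)\rangle ,
\end{equation}
where the sum has three terms and
\[
X_d=(\mu_s*b)(\mu_s*c),\qquad X_c=(\mu_s*b)\,J(\nu*d')J,\qquad X_b=J(\nu*d')(\nu*c')J .
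\]

We claim that each of these three operators can be written as
\begin{equation}\label{split}
kY+Jk'J\,Y'+Z,\qquad k,k'\in\cK,\quad\|Y\|,\|Y'\|\leq C_1,\quad\|Z\|\leq C_1(\theta(t)+\gamma)^2,
\end{equation}
with $C_1$ depending only on $b,c,d$. For $X_d$ and $X_b$ this is Lemma \ref{local}(ii). For $X_c$ we use Lemma \ref{local}(i) to write $\mu_s*b=k+e$ and $\nu*d'=k'+e'$. As $e$ commutes with $Jk'J$,
\[
X_c=k\,J(\nu*d')J+Jk'J\,e+e\,Je'J ,
\]
which has the required form.

From \eqref{leibniz} and \eqref{split} we obtain
\[
\big|\psi(a_s^{(i)}b_sc_sd_s)\big|\leq C_1\Big(|Q_iT_s\eta(a^*)|_{\cK}+(\theta(t)+\gamma)^2\|Q_iT_s\eta(a^*)\|\Big)\sum_{x\in\{b,c,d\}}\|Q_iT_s\eta(x)\| .
\]
We sum over $i$ and integrate over $s\in[0,t]$. The Cauchy--Schwarz inequality, \eqref{energy} and \eqref{choice} yield
\[
\mathcal{I}(t)\leq C_1\Big(\gamma+(\theta(t)+\gamma)^2\|\eta(a^*)\|\Big)\big(\|\eta(b)\|+\|\eta(c)\|+\|\eta(d)\|\big).\qedhere
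\]
\end{proof}

We can now prove the quantum version of Yamabe's theorem on subgroups generated by small subgroups.

\begin{theorem}\label{trap}
Let $\GG$ be a locally compact quantum group and $\cU$ a neighbourhood of $\varepsilon$ in $\Idem(\GG)$. There is a neighbourhood $\cV$ of $\varepsilon$ which has a supremum $\omega\in\Idem(\GG)$, and $\omega\in\cU$. In particular the coideal $\bigcap_{\omega'\in\cV}\sN_{\omega'}$ is integrable.
\end{theorem}

\begin{proof}
For a neighbourhood $\cV$ of $\varepsilon$ put $P_{\cV}=\bigwedge_{\omega\in\cV}P_\omega$. These projections increase as $\cV$ shrinks. By Lemma \ref{sup} and \eqref{topology} it suffices to show that they converge strongly to $\I$. By polarization, the vectors
\[
\zeta=\nabla^{1/4}\eta(x^*x),\qquad x\in\cT,
\]
span a dense subspace of $\Ltwo(\GG)$. So we fix such a $\zeta$, normalized to have length $1$, and show that $\langle\zeta,P_{\cV}\zeta\rangle\to1$.

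For $\omega_1,\dots,\omega_n\in\Idem(\GG)$ consider
\[
F(t)=\|\nabla^{1/4}\eta(x_t^*x_t)\|^2=\psi(a_tb_tc_td_t),\qquad
(a,b,c,d)=\big(x^*,\,x,\,\sigma_{-i/2}(x^*),\,\sigma_{-i/2}(x)\big).
\]
We have $F(0)=1$. The Schwarz inequality gives $0\leq x_t^*x_t\leq(x^*x)_t$. Hence, by \eqref{cone} and $0\leq T_t\leq\I$,
\[
F(t)\leq\|T_t\zeta\|^2\leq\langle\zeta,T_t\zeta\rangle=1-\theta(t).
\]
Let $C$ be the constant of Proposition \ref{moment}. Take any $\gamma>0$ with $(2C+1)^2\gamma<1$, and let $\cV$ be the corresponding neighbourhood. For $\omega_1,\dots,\omega_n\in\cV$ and all $t\geq0$ we get
\[
\theta(t)\leq F(0)-F(t)\leq C\gamma+C(\theta(t)+\gamma)^2 .
\]
By the choice of $\gamma$, this inequality fails if $\theta(t)=2C\gamma$. Since $\theta$ is continuous and $\theta(0)=0$, we conclude that $\theta(t)<2C\gamma$ for all $t$. Letting $t\to\infty$,
\[
\Big\langle\zeta,\bigwedge_{i=1}^nP_{\omega_i}\,\zeta\Big\rangle\geq1-2C\gamma .
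\]
This holds for every finite subset of $\cV$, so $\langle\zeta,P_{\cV}\zeta\rangle\geq1-2C\gamma$. As $C$ does not depend on $\gamma$, the proof is complete.
\end{proof}

\begin{remark}
The theorem has no analogue for arbitrary states near $\varepsilon$: a random walk on $\RR$ with small steps leaves every compact set. Idempotence is used in Proposition \ref{infinity}. There $Q_i=Q_i^2$ supplies a second factor $Q_i$, which tends strongly to zero and is not needed for the energy estimate.
\end{remark}

\section{Quotients without small subgroups}\label{stable}

Theorem \ref{trap} places all small idempotent states below a single one. To remove the remaining small subgroups we need a substitute for the Peter--Weyl theorem.

\begin{lemma}\label{pw}
Let $\omega_0\in\Idem(\GG)$. The finite rank projections on $\Ltwo(\GG)$ which commute with $P_\omega$ for all $\omega\cleq\omega_0$ form an upward directed set $\mathcal{F}$ with supremum $\I$.
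\end{lemma}

\begin{proof}
The sum of two finite dimensional invariant subspaces is invariant, so $\mathcal{F}$ is directed. Let $a\in E_{\omega_0}(\C_0(\GG))$ and $\rho\in\cR$. By Lemma \ref{compact} the operator $K=JaJ\rho$ is compact. If $\omega\cleq\omega_0$, then $a\in\sN_\omega$, so $K$ commutes with $P_\omega$. Thus the spectral projections of $KK^*$ corresponding to non-zero eigenvalues belong to $\mathcal{F}$. Since $E_{\omega_0}(\C_0(\GG))$ is non-degenerate, Lemma \ref{compact} shows that the ranges of the operators $K$ span a dense subspace.
\end{proof}

We formulate the next theorem so that it also covers the special classes of idempotent states considered in Section \ref{subgr}.

\begin{definition}\label{defstable}
A subset $\cC\subset\Idem(\GG)$ is \emph{closed under suprema} if $\varepsilon\in\cC$ and the supremum of any subfamily of $\cC$, whenever it exists in $\Idem(\GG)$, belongs to $\cC$. A state $\omega\in\cC$ is \emph{stable in} $\cC$ if the set
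\[
[\varepsilon,\omega]_{\cC}=\{\omega'\in\cC:\omega'\cleq\omega\}
\]
is open in $\cC$. For $\cC=\Idem(\GG)$ we omit $\cC$ from the terminology and the notation.
\end{definition}

A stable $\omega$ dominates all idempotent states near $\varepsilon$. It also dominates all idempotent states near $\omega$, so none of those is strictly larger than $\omega$. In this sense the quantum homogeneous space $\sN_\omega$ has no small subgroups.

\begin{theorem}\label{yamabe}
Let $\GG$ be a locally compact quantum group and let $\cC\subset\Idem(\GG)$ be closed under suprema. There is a decreasing net $(\omega_z)$ of states stable in $\cC$ such that the sets $[\varepsilon,\omega_z]_{\cC}$ form a base of neighbourhoods of $\varepsilon$ in $\cC$. In particular $\omega_z\to\varepsilon$. For $\cC=\Idem(\GG)$ these neighbourhoods are compact and open.
\end{theorem}

\begin{proof}
By Theorem \ref{trap} there are an open neighbourhood $\cV$ of $\varepsilon$ and $\omega_0\in\Idem(\GG)$ dominating all elements of $\cV$. Let $\mathcal{F}$ be as in Lemma \ref{pw}. For $z\in\mathcal{F}$ put
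\[
\cS_z=\{\omega\in\Idem(\GG):P_\omega\geq z\}.
\]
If $\omega\in\cS_z$, then $\|(\I-P_\omega)\xi\|\leq\|(\I-z)\xi\|$ for all $\xi$. By \eqref{topology}, every neighbourhood of $\varepsilon$ therefore contains $\cS_z$ for all large $z$. From now on we consider only non-zero $z$ with $\cS_z\subset\cV$.

For $\omega\in\cV$ the operator $(\I-P_\omega)z$ is a projection, so it vanishes as soon as its norm is less than $1$. Hence
\[
\cS_z=\cV\cap\{\omega:\|(\I-P_\omega)z\|<1\}.
\]
This set is open because $z$ has finite rank. By Lemma \ref{sup}, $\cS_z\cap\cC$ has a supremum $\omega_z\in\cC$, and $P_{\omega_z}\geq z$. Consequently $[\varepsilon,\omega_z]_{\cC}=\cS_z\cap\cC$. This proves everything except compactness.

Take a net $(\omega_i)$ in $\cS_z$. Passing to a subnet, we may assume that it converges weak$^*$ to a positive functional $\mu$ with $\|\mu\|\leq1$. The projections $P_{\omega_i}$ converge weakly to $\lambda(\mu)$ and commute with $\mathcal{F}$. So they converge in norm on the range of each element of $\mathcal{F}$, and hence strongly. Thus $\lambda(\mu)$ is a projection above $z$, and $\mu\in\cS_z$.
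\end{proof}

\begin{corollary}\label{limit}
For the net $(\omega_z)$ of Theorem \ref{yamabe} we have $\|E_{\omega_z}(a)-a\|\to0$ for all $a\in\C_0(\GG)$. In particular $\C_0(\GG)$ is the closure of an increasing union of $\C^*$-algebras $E_\omega(\C_0(\GG))$ with $\omega$ stable.
\end{corollary}

\begin{proof}
Choose $h\in\C_0^u(\GG)$ with $\|h\|=\varepsilon(h)=1$. Then $\|\omega_z-\omega_z(\cdot\,h)\|^2\leq2-2\re\omega_z(h)\to0$. By \eqref{podles}, $(\id\otimes\omega_z)\big(\Delta^{r,u}(a)(\I\otimes h)\big)\to a$ in norm.
\end{proof}

We say that $\GG$ has \emph{no small idempotent states} if $\varepsilon$ is an isolated point of $\Idem(\GG)$. This topological condition turns out to be a finite generation property of the lattice of coideals.

\begin{corollary}\label{nss}
For a locally compact quantum group $\GG$ the following are equivalent:
\begin{itemize}
\item[(i)] $\GG$ has no small idempotent states;
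\item[(ii)] $\Linf(\GG)$ is not generated by an upward directed family of proper integrable coideals preserved by the scaling group.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that a directed family $(\sN_{\omega_\alpha})$ generates $\Linf(\GG)$. The strong limit of the increasing net $(P_{\omega_\alpha})$ commutes with every $\sN_{\omega_\alpha}$. It is therefore a non-zero projection in $\Linf(\GG)'\cap\Linf(\hh\GG)=\CC\I$, and $\omega_\alpha\to\varepsilon$. If (i) holds, then $\omega_\alpha=\varepsilon$ for some $\alpha$, so this coideal is not proper.

Conversely, the coideals $\sN_{\omega_z}$ of Corollary \ref{limit} generate $\Linf(\GG)$. If (ii) holds, then $\omega_z=\varepsilon$ for some $z$, and $\{\varepsilon\}=[\varepsilon,\omega_z]$ is open.
\end{proof}

Stable states are also rigid under automorphisms.

\begin{corollary}\label{aut}
Let a topological group $\Gamma$ act point-norm continuously on $\C_0^u(\GG)$ by automorphisms $\alpha_g$ preserving the comultiplication. Then the stabilizer of a stable idempotent state is open in $\Gamma$. If $\Gamma$ is connected, it fixes all stable idempotent states.
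\end{corollary}

\begin{proof}
Let $\omega$ be stable. For $g$ near the unit, both $\omega\circ\alpha_g$ and $\omega\circ\alpha_g^{-1}$ lie in the open set $[\varepsilon,\omega]$. Automorphisms preserve the order, so $\omega\circ\alpha_g=\omega$.
\end{proof}

\begin{example}\label{classical}
Let $\GG=G$ be a locally compact group. Idempotent states are the Haar measures $m_K$ of compact subgroups \cite{KI}. If $m_K(V)>1/2$, then $K\subset VV^{-1}$. Hence $m_K\to\varepsilon$ if and only if $K$ shrinks to the unit, and Theorem \ref{trap} becomes Yamabe's theorem on small subgroups.

Let $m_K$ be stable. By Corollary \ref{aut}, applied to conjugations, the normalizer $G'$ of $K$ is open. Moreover $G'/K$ has no small subgroups, since the preimages of their closures would have Haar measures close to $m_K$. So $G'/K$ is a Lie group by \cite{Gle,Yam}, and we recover the usual form of the Gleason--Yamabe theorem. In particular $G$ has no small idempotent states if and only if it is a Lie group.
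\end{example}

\begin{example}
Let $\GG$ be the dual of a locally compact group $\Gamma$. Idempotent states are the indicator functions of open subgroups of $\Gamma$ \cite{IS}, and the coideals are the group von Neumann algebras of these subgroups. By Corollary \ref{nss}, $\GG$ has no small idempotent states if and only if $\Gamma$ is compactly generated.

Now let $\GG$ be compact. If $\GG$ is not a compact matrix quantum group, its finitely generated Hopf $*$-subalgebras violate condition (ii) of Corollary \ref{nss}. If $\GG$ has a fundamental representation $u$, then for $\omega$ close to $\varepsilon$ the idempotent matrix $(\id\otimes\omega)u$ equals $\I$, so $\sN_\omega=\Linf(\GG)$. Thus a compact quantum group has no small idempotent states if and only if it is a compact matrix quantum group.
\end{example}

\section{Compact and open quantum subgroups}\label{subgr}

We shall use two results of Kasprzak and Khosravi.
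\begin{itemize}
\item An idempotent state $\omega$ is the Haar state $\omega_\KK$ of a compact quantum subgroup $\KK\subset\GG$ if and only if $\sN_\omega$ is \emph{normal}, that is, $\ww(\I\otimes\sN_\omega)\ww^*\subset\Linf(\hh\GG)\vtens\sN_\omega$. In this case $\sN_\omega=\Linf(\GG/\KK)$ \cite[Section 5]{KK}.
\item Open quantum subgroups $\HH\subset\GG$ in the sense of \cite{KKS} correspond bijectively to the idempotent states $\omega$ on $\hh\GG$ which are central in $\C_0^u(\hh\GG)^*$. Under this correspondence $P_\omega$ is the central support $\I_\HH\in\Linf(\GG)$ of $\HH$ \cite[Section 6]{KK}.
\end{itemize}
We write $\KK'\subset\KK$ if $\Linf(\GG/\KK)\subset\Linf(\GG/\KK')$, that is, if $\omega_{\KK'}\cleq\omega_\KK$.

\begin{lemma}\label{classes}
The set of Haar states of compact quantum subgroups and the set of central idempotent states are both closed under suprema.
\end{lemma}

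\begin{proof}
Both sets contain $\varepsilon$. If a family has a supremum, then the infimum of its projections is non-zero and Lemma \ref{sup} applies. An intersection of normal coideals is normal, which settles the first case. An idempotent state $\omega$ is central if and only if $P_\omega$ is central in $\Linf(\hh\GG)$, because $\lambda$ is injective and has $\sigma$-weakly dense range. An infimum of central projections is central.
\end{proof}

Theorem \ref{yamabe} and Corollary \ref{limit}, applied to the first set, give a statement about genuine quantum subgroups.

\begin{theorem}
Let $\GG$ be a locally compact quantum group and $\cU$ a neighbourhood of $\varepsilon$. There are a compact quantum subgroup $\KK\subset\GG$ with $\omega_\KK\in\cU$ and an open set $\cV\subset\Idem(\GG)$ containing $\varepsilon$ and $\omega_\KK$, such that every compact quantum subgroup whose Haar state belongs to $\cV$ is contained in $\KK$. Moreover $\C_0(\GG)$ is the closure of an increasing union of algebras $\C_0(\GG/\KK)$ with $\KK$ of this kind.
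\end{theorem}

A locally compact group is compactly generated if and only if it is not a directed union of proper open subgroups. This suggests the following definition.

\begin{definition}
An open quantum subgroup $\HH\subset\GG$ is \emph{compactly generated} if every upward directed family $(\HH_\alpha)$ of open quantum subgroups of $\GG$ with $\sup_\alpha\I_{\HH_\alpha}=\I_\HH$ contains $\HH$.
\end{definition}

\begin{theorem}
Every locally compact quantum group $\GG$ has an increasing net $(\HH_z)$ of compactly generated open quantum subgroups such that $\I_{\HH_z}\to\I$ strongly.
\end{theorem}

\begin{proof}
By Lemma \ref{classes} we may apply Theorem \ref{yamabe} to $\hh\GG$ and the set of its central idempotent states. We get an increasing net $(\HH_z)$ of open quantum subgroups of $\GG$ with $\I_{\HH_z}\to\I$. By stability and \eqref{topology}, the condition $\I_\HH\geq\I_{\HH_z}$ defines a strongly open subset of the set of supports of open quantum subgroups. If $(\I_{\HH_\alpha})$ increases to $\I_{\HH_z}$, then it converges strongly and enters this subset. Hence $\HH_\alpha=\HH_z$ for some $\alpha$.
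\end{proof}

\end{document}
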